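\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{A short proof of the lifting theorem\\ for Euclidean $t$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\maketitle

\begin{abstract}
A finite weighted subset of $\R^n$ is a Euclidean $t$-design, in the sense of Neumaier and Seidel (1988), if its moments of degree at most $t$ do not change when the weight of each point is spread evenly over the sphere about the origin through that point. Bajnok (2006) proved that an antipodal quadrature formula on an interval lifts any such design from $\R^{n-1}$ to $\R^n$, keeping its radii and the total weight at each radius.

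In Part I we give a short proof of this theorem. Summing a polynomial over the quadrature nodes leaves a polynomial, and so does averaging it over the parallels of a sphere. The two hypotheses can therefore be applied one after the other, and no integral has to be evaluated. In Part II we verify the tight designs of the same paper without using harmonic polynomials.
\end{abstract}

\section{Introduction}

Euclidean designs go back to Neumaier and Seidel \cite{NS}, who extended the spherical designs of Delsarte, Goethals, and Seidel \cite{DGS} by allowing weights and several radii. Our subject is Bajnok's method \cite{B} for building them one dimension at a time. We begin with the terminology.

Throughout, $n\geq 2$ and $t\geq 0$ are integers, and $\Pol_t(\R^n)$ is the space of real polynomials of degree at most $t$ in $n$ variables. We write $S_r^{n-1}$ for the sphere of radius $r$ about the origin of $\R^n$, and $\overline{f}_{S_r^{n-1}}$ for the average of $f$ with respect to its surface measure. (On $S_r^0=\{\pm r\}$ we use the counting measure.)

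Let $\cX\subset\R^n\setminus\{\mathbf{0}\}$ be finite, with weights $w:\cX\to\R^+$. The norms of its points form its \emph{norm spectrum} $R$. The points of norm $r$ form a \emph{layer}, whose total weight is denoted by $W_r$, and $r\mapsto W_r$ is the \emph{weight distribution}. We call $(\cX,w)$ \emph{antipodal} if both $\cX$ and $w$ are invariant under $\x\mapsto-\x$.

\begin{defin}[Neumaier--Seidel, \cite{NS}]
The pair $(\cX,w)$ is a \textup{\textbf{Euclidean $t$-design}} if
\begin{equation}\label{design}
\sum_{\x\in\cX}w(\x)f(\x)=\sum_{r\in R}W_r\,\overline{f}_{S_r^{n-1}}
\qquad\text{for all } f\in\Pol_t(\R^n).
\end{equation}
\end{defin}

On $I=[-1,1]$ we use the ultraspherical weight and the corresponding average,
$$\mu(c)=(1-c^2)^{\frac{n-3}{2}},\qquad
\overline{g}_\mu=\int_I g(c)\mu(c)\,dc\bigg/\int_I\mu(c)\,dc .$$

\begin{defin}
A finite set $\cC\subset I$ with weights $\gamma:\cC\to\R^+$ is an \textup{\textbf{interval $t$-design}} for $\mu$ if
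$$\sum_{c\in\cC}\gamma(c)g(c)=\overline{g}_\mu\qquad\text{for all } g\in\Pol_t(\R).$$
It is \textup{\textbf{interior}} if $\pm1\notin\cC$, and \textup{\textbf{antipodal}} if $\cC$ and $\gamma$ are invariant under $c\mapsto -c$.
\end{defin}

The \emph{lift} of $\y\in\R^{n-1}$ by $c\in I$ is the point
$$\y\star c=\left(\sqrt{1-c^2}\,\y,\;c\,\|\y\|\right)\in\R^n,$$
which has the same norm as $\y$. Part I is devoted to the following result, Theorem 4 of \cite{B}.

\begin{thm}[Bajnok, \cite{B}]\label{lift}
Let $(\cA,w)$ be a Euclidean $t$-design in $\R^{n-1}$, and let $(\cC,\gamma)$ be an interior and antipodal interval $t$-design for $\mu$. Then the points $\y\star c$ $(\y\in\cA$, $c\in\cC)$, with weights $w(\y)\gamma(c)$, form a Euclidean $t$-design in $\R^n$. It has the same norm spectrum and the same weight distribution as $(\cA,w)$.
\end{thm}

On a single sphere this is a classical product rule \cite{St}, which Rabau and Bajnok \cite{RB} and Wagner \cite{W} applied to spherical designs; see Bondarenko and Viazovska \cite{BV} and Xiang \cite{X} for generalizations. Behind such rules is a two-step Fubini argument, which also appears in Kuperberg's fibration constructions \cite{K} and was stated for general measure spaces by Okuda \cite[Section 3]{O}. That argument asks for a formula that is exact on each fiber. With several radii this can fail in both directions: $f(\y\star c)$ need not be a polynomial in $\y$, because of $\|\y\|$, or in $c$, because of $\sqrt{1-c^2}$.

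The only earlier proof of Theorem \ref{lift} that we know is the one in \cite{B}. It quotes a product formula for spherical integrals of monomials, expresses the normalizing constants by the Gamma function, and rescales each layer to the unit sphere and back. Both sides of (\ref{design}) are thereby brought into product form, and are then compared in three cases.

Our point is that the Fubini argument works after all, provided that the sum over $\cC$ is formed first and replaced by an integral last. Each square root then cancels by a sign symmetry in the other variable, and the theorem becomes one chain of four equalities. The two symmetries are already used in the case analysis of \cite{B}. What we add is the order of operations, which makes the computation unnecessary. Apart from the definitions, the proof needs only spherical coordinates, in a form that we derive in Section 2.

In Part II we turn, for completeness, to the other constructions of \cite{B}. Put $d(s)=\binom{s+n-1}{n-1}$ for $s\geq0$ and $d(s)=0$ for $s<0$, and let
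$$N(n,p,t)=\sum_{k=1}^p\left[d\left(\left\lfloor\tfrac t2\right\rfloor+2-2k\right)+d\left(\left\lfloor\tfrac{t-1}2\right\rfloor+2-2k\right)\right].$$
A Euclidean $t$-design with $p$ layers, antipodal if $t$ is odd, is called \emph{tight} if it has $N(n,p,t)$ points. The name comes from the Fisher-type bound of \cite{DS,NS}, which our proofs do not use. In the next statement we identify $\R^2$ with $\mathbb{C}$.

\begin{thm}[Bajnok, \cite{B}]\label{plane}
Let $p$ be an integer with $1\leq p\leq\frac{t+5}{4}$, put $m=t+3-2p$, and let $0<r_1<\dots<r_p$. Give each vertex of the regular $m$-gon
$$\cB_k=\{z\in\mathbb{C}\mid z^m=(-1)^kr_k^m\}$$
the weight $w_k$, where
$$w_1=\frac1{r_1^m},\qquad
w_k=\frac{(-1)^k}{r_k^m}\prod_{2\leq l\leq p,\ l\neq k}\frac{r_1^2-r_l^2}{r_k^2-r_l^2}\quad(2\leq k\leq p).$$
Then $\cB_1\cup\dots\cup\cB_p$ is a tight Euclidean $t$-design in the plane.
\end{thm}

By Gauss's quadrature theorem \cite[Sections 3.3--3.4]{Sz}, the $s$ zeros of the orthogonal polynomial of degree $s$ for $\mu$ support an interior interval $(2s-1)$-design, which is antipodal because $\mu$ is even. We may therefore lift the design of Theorem \ref{plane} a total of $n-2$ times, each time with $s=\lfloor t/2\rfloor+1$.

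\begin{cor}[Bajnok, \cite{B}]
For $1\leq p\leq\frac{t+5}4$, the space $\R^n$ contains a Euclidean $t$-design with $p$ layers and $p(t+3-2p)(\lfloor t/2\rfloor+1)^{n-2}$ points.
\end{cor}

The last three examples are made from the sets $\cI_k^n$ of those vectors in $\{-1,0,1\}^n$ that have exactly $k$ non-zero entries.

\begin{prop}[Bajnok, \cite{B}]\label{examples}
Let $\lambda>0$, $\lambda\neq1$. Consider $\cX=\bigcup_{k\in J}\frac{r_k}{\sqrt k}\,\cI_k^n$, where each point of the $k$-th set has weight $w_k$, and $r_1=w_1=1$.
\begin{enumerate}
\item For $n=3$, $J=\{1,3\}$, $r_3=\lambda$, and $w_3=9/(8\lambda^4)$, we obtain a tight Euclidean $5$-design with $2$ layers and $14$ points.
\item For $n=3$, $J=\{1,2,3\}$, and
$$r_2^2=\frac{2\lambda+3}{5\lambda},\quad r_3^2=\frac{2\lambda+3}{5},\quad
w_2=\frac{100\lambda^3}{(2\lambda+3)^3},\quad w_3=\frac{675}{8(2\lambda+3)^3},$$
we obtain a tight Euclidean $7$-design with $3$ layers and $26$ points.
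\item For $n=4$, $J=\{1,2,4\}$, $r_2=\lambda$, $w_2=\lambda^{-6}$, and $r_4=w_4=1$, we obtain a tight Euclidean $7$-design with $2$ layers and $48$ points.
\end{enumerate}
\end{prop}

We claim no new idea in Part II. Section 4 is the argument of \cite{B}, applied directly to monomials in $z$ and $\bar z$. Section 5 replaces the harmonic bases of \cite{B} by Sobolev's averaging principle \cite{So} and the standard reduction to power sums, which Misawa \cite[Section 4]{M}, for example, uses on the simplex.

\vspace*{.2in}
\begin{center}
{\Large\bf Part I: Lifting Euclidean Designs}
\end{center}

\section{Averages over the parallels of a sphere}

For a polynomial $f$ on $\R^n$, a radius $r>0$, and $c\in I$, let
$$G_r(c)=\text{the average of $f(\y\star c)$ over $\y\in S_r^{n-2}$}.$$
The weight $\mu$ enters the proof only through the familiar formula
\begin{equation}\label{slice}
\overline{(G_r)}_\mu=\overline{f}_{S_r^{n-1}}.
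\end{equation}
To see this, parametrize $S_r^{n-1}$ by $\y\star\cos\theta=(\y\sin\theta,\,r\cos\theta)$, with $\y\in S_r^{n-2}$ and $0<\theta<\pi$. For fixed $\theta$ we get a copy of $S_r^{n-2}$ scaled by $\sin\theta$, and varying $\theta$ moves each point perpendicularly to this copy with speed $r$. Hence, if $\sigma$ is the surface measure of $S_r^{n-2}$, the surface element is $r\sin^{n-2}\theta\,d\theta\,d\sigma(\y)$. In terms of $c=\cos\theta$ it is $r\mu(c)\,dc\,d\sigma(\y)$, and dividing by the total mass gives (\ref{slice}).

\section{Proof of the lifting theorem}

We can now prove Theorem \ref{lift}. Let $R$ and $W$ be the norm spectrum and the weight distribution of $(\cA,w)$. Since $\y\neq\mathbf{0}$ and $|c|<1$, the point $\y\star c$ determines $c$ and $\y$, so the lifted points are distinct. Since $\|\y\star c\|=\|\y\|$ and $\sum_c\gamma(c)=1$, they have the same $R$ and $W$.

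Let $f\in\Pol_t(\R^n)$, let $G_r$ be as in Section 2, and put
$$F(\y)=\sum_{c\in\cC}\gamma(c)f(\y\star c).$$
\emph{Both $F$ and $G_r$ are polynomials of degree at most $t$.} Indeed, a term $h(x_1,\dots,x_{n-1})\,x_n^b$ of $f$, with $h$ a monomial of degree $a\leq t-b$, takes at $\y\star c$ the value
$$h(\y)\,\|\y\|^b\,(1-c^2)^{a/2}\,c^b.$$
By the symmetry $c\mapsto-c$ of $(\cC,\gamma)$, only even $b$ contribute to $F$. By the symmetry $\y\mapsto-\y$ of the sphere, only even $a$ contribute to $G_r$. Each surviving term is a polynomial of degree at most $a+b$ in the remaining variable.

Therefore
\begin{align*}
\sum_{\y\in\cA}w(\y)F(\y)
&=\sum_{r\in R}W_r\,\overline{F}_{S_r^{n-2}} &&\text{($\cA$ is a $t$-design)}\\
&=\sum_{r\in R}W_r\sum_{c\in\cC}\gamma(c)\,G_r(c) &&\text{(averaging is linear)}\\
&=\sum_{r\in R}W_r\,\overline{(G_r)}_\mu &&\text{($\cC$ is a $t$-design)}\\
&=\sum_{r\in R}W_r\,\overline{f}_{S_r^{n-1}} &&\text{(by (\ref{slice})).}
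\end{align*}
The left-hand side is $\sum_{\y,c}w(\y)\gamma(c)f(\y\star c)$, so this is (\ref{design}) for the lifted set, and Theorem \ref{lift} is proved.

\medskip
\emph{Remarks.} 1. Interiority served only to keep the lifted points distinct. It may be dropped if the weights of coinciding points are added.

2. Antipodality is not needed on a single sphere \cite{RB}, but it cannot be dropped here. The points $(1,0)$, $(-2,0)$, $(0,1)$, $(0,-1)$, with weights $2,1,3,3$, form a Euclidean $2$-design with $\sum w(\y)\|\y\|y_1=-2$. For $n=3$, the nodes $\frac12$ and $-\frac23$, with weights $\frac47$ and $\frac37$, form an interior interval $2$-design. The weighted sum of $x_1x_3$ over the lifted set is $-\frac47\bigl(\frac{\sqrt3}2-\frac{\sqrt5}3\bigr)\neq0$, although $x_1x_3$ has average zero on every sphere. The same planar design shows that the hypothesis on $\cA$ cannot be applied to one node $c$ at a time.

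\vspace*{.2in}
\begin{center}
{\Large\bf Part II: The Tight Examples}
\end{center}

\section{Concentric polygons in the plane}

Here we prove Theorem \ref{plane}. For $2\leq k\leq p$, let
$$L_k(u)=\prod_{2\leq l\leq p,\ l\neq k}\frac{u-r_l^2}{r_k^2-r_l^2}$$
be the Lagrange polynomials of the nodes $r_2^2,\dots,r_p^2$, so that $(-1)^kr_k^mw_k=L_k(r_1^2)$. Exactly $k-2$ factors of $L_k(r_1^2)$ are negative, so $w_k>0$.

It suffices to check (\ref{design}) for the functions $|z|^{2b}z^s$ with $b,s\geq0$ and $2b+s\leq t$, since their real and imaginary parts span $\Pol_t(\R^2)$. For $s=0$ the function is constant on each circle, and (\ref{design}) is clear. For $s>0$ its circle averages vanish, and so does its sum over each $\cB_k$ unless $m$ divides $s$. The bound on $p$ says that $t<2m$, so only $s=m$ is left. Then $2b\leq t-m=2p-3$, that is, $b\leq p-2$, and the weighted sum is
$$m\sum_{k=1}^p(-1)^kr_k^mw_k\,r_k^{2b}
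=m\left(-r_1^{2b}+\sum_{k=2}^pL_k(r_1^2)\,r_k^{2b}\right)=0,$$
because interpolation at $p-1$ nodes reproduces $u^b$.

If $t$ is odd, then $m$ is even and the design is antipodal. Finally, for $n=2$ we have $d(s)=s+1$ whenever $s\geq-1$, and $t\geq4p-5$ ensures that no smaller argument occurs in $N(2,p,t)$. Hence $N(2,p,t)=\sum_{k=1}^p(t+5-4k)=pm$, and the design is tight.

\section{Symmetric designs in dimensions $3$ and $4$}

It remains to prove Proposition \ref{examples}. The weighted set $\cX$ is invariant under signed permutations of the coordinates; in particular, it is antipodal. Neither side of (\ref{design}) changes when $f$ is averaged over this group. So we may assume that $f$ is a symmetric polynomial in $x_1^2,\dots,x_n^2$, and hence a polynomial in the power sums $q_{2j}=\sum_ix_i^{2j}$. Powers of $q_2$ satisfy (\ref{design}) trivially. This leaves $q_4$ for $t=5$, and $q_4$, $q_2q_4$, and $q_6$ for $t=7$.

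By (\ref{slice}), the average $M_j$ of $x_n^{2j}$ over the unit sphere is the $\mu$-average of $c^{2j}$. Integrating the derivative of $c^{2j+1}(1-c^2)^{(n-1)/2}$ over $I$ gives $(n+2j)M_{j+1}=(2j+1)M_j$. Thus $q_4$ and $q_6$ have averages $\frac3{n+2}$ and $\frac{15}{(n+2)(n+4)}$ on the unit sphere, whereas on $\frac1{\sqrt k}\cI_k^n$ they equal $\frac1k$ and $\frac1{k^2}$. With
$$\alpha_k=\frac1k-\frac3{n+2},\qquad
\beta_k=\frac1{k^2}-\frac{15}{(n+2)(n+4)},\qquad
V_k=2^k\binom nk w_k,$$
the conditions for $q_4$, $q_2q_4$, and $q_6$ say, respectively, that the sums
\begin{equation}\label{three}
\sum_{k\in J}V_kr_k^4\alpha_k,\qquad
\sum_{k\in J}V_kr_k^6\alpha_k,\qquad
\sum_{k\in J}V_kr_k^6\beta_k
\end{equation}
vanish. The lists below are indexed by $k\in J$ in increasing order.

\subsection{Fourteen points in $\R^3$}

Here $(\alpha_k)=(\frac25,-\frac4{15})$ and $(V_kr_k^4)=(6,9)$, so the first sum in (\ref{three}) is zero. There are two layers and $6+8=14=N(3,2,5)$ points.

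\subsection{Twenty-six points in $\R^3$}

Here
$$(\alpha_k)=\left(\tfrac25,-\tfrac1{10},-\tfrac4{15}\right),\quad
(\beta_k)=\left(\tfrac47,-\tfrac5{28},-\tfrac{20}{63}\right),\quad
(V_kr_k^6)=\left(6,\tfrac{48}5,\tfrac{27}5\right).$$
The sums in (\ref{three}) are
$$\frac{12}5-\frac{24\lambda+36}{5(2\lambda+3)},\qquad
\frac{12}5-\frac{24}{25}-\frac{36}{25},\qquad
\frac{24}7-\frac{12}7-\frac{12}7,$$
and all are zero. The three radii are distinct because $\lambda\neq1$, and there are $6+12+8=26=N(3,3,7)$ points.

\subsection{Forty-eight points in $\R^4$}

Here
$$(\alpha_k)=\left(\tfrac12,0,-\tfrac14\right),\quad
(\beta_k)=\left(\tfrac{11}{16},-\tfrac1{16},-\tfrac14\right),\quad
(V_kr_k^6)=(8,24,16).$$
As $r_1=r_4=1$, the first two sums in (\ref{three}) both equal $4-4=0$, and the third is $\frac{11}2-\frac32-4=0$. There are two layers and $8+24+16=48=N(4,2,7)$ points. All parts of Proposition \ref{examples} are now established.

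\end{document}
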